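\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Of}{\mathcal{O}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\WD}{\operatorname{Div}_{W}}
\newcommand{\WDi}{\operatorname{Div}_{W}^{\TT}}
\newcommand{\PDiv}{\operatorname{PDiv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}
\title{A short proof of Berchtold's lifting theorem}
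\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Berchtold classified the equivariant liftings of a morphism of toric varieties
to given quotient presentations by means of pullbacks of Weil divisors. We give
a short proof of this classification, for the same presentations and over any
algebraically closed field. It reduces the construction of a lifting to the
extension of a $\KK^{*}$-valued homomorphism from a sublattice. We also shorten
the deduction that a toric variety is determined by its underlying variety.
\end{abstract}
\maketitle

\section*{Introduction}
A quotient presentation describes a toric variety $X$ as the quotient of a
quasi-affine toric variety $\hX$ by a diagonalisable group. The best known ones
are those of Cox \cite{Cox1} and Kajiwara \cite{Ka}. In general they are given
by lattices $\hM$ of invariant Weil divisors, see \cite{AHS}.

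Morphisms into a toric variety can be written in such homogeneous coordinates
when $\hM$ consists of Cartier divisors (\cite{Cox2}, \cite{Ka}). For general
$\hM$ there is an obstruction, and liftings need not be unique. The main result
of \cite{Be} settles both questions. The terms are explained in
Sections~\ref{sec:quot} and~\ref{sec:lift}.

\begin{introthm}[Berchtold]
Let $f\colon X'\to X$ be a morphism of non-degenerate toric varieties whose
image meets the torus of $X$. Up to equivalence, the equivariant liftings
$\hX'\to\hX$ of $f$ correspond bijectively to the geometric pullbacks
$\hM\to\hM'+\PDiv(X')$.
\end{introthm}

The proof in \cite{Be} first replaces $\hX'$ by Cox's construction, where every
divisor has an equation. It defines a family of maps between the affine hulls,
shows that they avoid the exceptional set and are equivariant, selects a member
lying over $f$, and finally descends to $\hX'$. The analogue for Cox rings in
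\cite[Theorem 6.6]{BH} also goes through the affine hulls. Later work deals with
maps which need not lift, using multi-valued maps (\cite{BB}, \cite{BK}) or root
stacks (\cite{HM}).

We work on $\hX'$ itself, over the affine charts of $X$. The conditions defining
a geometric pullback turn out to say that effectivity is preserved over each
chart, and this is precisely the condition for a lifting to be regular. What
remains is to choose constants, which is possible because $\KK^{*}$ is
divisible. So the auxiliary Cox construction, factoriality, strict transforms,
the exceptional set and the descent all drop out of the proof.

The theorem and its consequences below are Berchtold's, and so is the rule
attaching a pullback to a lifting. The tools are familiar as well. The divisor
of a homogeneous function is a standard device for Cox rings
(\cite[Section 1.5.2]{ADHL}, \cite{BB}). Divisibility of $\KK^{*}$ is used in the
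same way to prove the uniqueness of Cox sheaves \cite[Proposition 1.4.2.2]{ADHL},
and it underlies the computation in \cite[Lemma 3.4]{Be}. No result of \cite{Be}
is assumed here.

There are four sections. The first recalls quotient presentations and their
homogeneous functions. The second contains the precise statement and a
corollary, and the third contains the proof. The last one treats isomorphisms.

\section{Quotient Presentations and Homogeneous Functions}\label{sec:quot}
The ground field $\KK$ is algebraically closed, of any characteristic. Let $X$
be a toric variety with torus $\TT$ which is \emph{non-degenerate}, meaning
$\Of(X)^{*}=\KK^{*}$. We write $\WD(X)$, $\WDi(X)$ and $\PDiv(X)$ for the groups
of Weil, invariant Weil and principal divisors, and $|D|$ for the support of
$D$. A \emph{chart} is a non-empty invariant affine open subset. In particular,
$\TT$ is a chart.

A character of $\TT$ is determined by its divisor. We therefore regard the
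character lattice $M$ as a subgroup of $\WDi(X)$, and write $T^{m}$ for the
character with divisor $m\in M$. We use three elementary facts
(cf.\ \cite[Chapter 3]{Ful}), where $U$ is a chart and $D\in\WDi(X)$:
\begin{itemize}
\item[(T1)] The units of $\Of(\TT)$ are the $cT^{m}$ with $c\in\KK^{*}$, $m\in M$.
\item[(T2)] $\Gamma(U,\Of_{X}(D))$ is spanned by the $T^{m}$ with $(D+m)|_{U}\ge0$.
\item[(T3)] If $D|_{U}$ is Cartier, then $D|_{U}=m|_{U}$ for some $m\in M$.
\end{itemize}

Consider a lattice $M\subset\hM\subset\WDi(X)$ with \emph{enough divisors}: for
every chart $U$ it contains an effective divisor $E_{U}$ with
$|E_{U}|=X\setminus U$. For $D\in\hM$ we then have
\begin{equation}\label{eq:shift}
D|_{U}\ge0\quad\Longleftrightarrow\quad D+nE_{U}\ge0\ \text{ for some } n\ge0 .
\end{equation}
Write $T^{D}$ for the monomials of the group algebra $\KK[\hM]$. Let $\hX$ be
the union of the open subsets $\{T^{E_{U}}\neq0\}$ of $\Spec\KK[T^{D};\,D\ge0]$.
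The \emph{quotient presentation} attached to $\hM$ (cf.\ \cite{AHS}) is the toric
morphism $q\colon\hX\to X$ given by $M\subset\hM$. The preimage of a chart $U$ is
$\{T^{E_{U}}\neq0\}$, so by \eqref{eq:shift}
\begin{equation}\label{eq:chart}
q^{-1}(U)=\Spec\KK[\,T^{D};\ D\in\hM,\ D|_{U}\ge0\,].
\end{equation}
For $\hM=\WDi(X)$ this is Cox's construction, denoted by $\tX$.

\begin{rem}
This is the setting of \cite{Be}, with two changes of wording. There $E_{U}$ is
required only for maximal charts $U$. But a smaller chart has the form
$\{T^{m}\neq0\}\subset U$ with $m|_{U}\ge0$, and $m+nE_{U}$ serves for it if $n$
is large. Further, $\hX$ is obtained there by removing the common zeros of
$T^{D_{1}},\dots,T^{D_{r}}$ for all effective $D_{i}\in\hM$ with
$\bigcap|D_{i}|=\emptyset$. The $E_{U}$ form one such family. In any such family
some $D_{i}$ misses the closed orbit of a given chart $U$, hence all of $U$, and
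then $T^{D_{i}}$ is a unit on $\{T^{E_{U}}\neq0\}$. So both descriptions give the
same set.
\end{rem}

The diagonalisable group $H:=\Spec\KK[\hM/M]$ acts on $\hX$, the monomial
$T^{D}$ having degree $\overline{D}\in\hM/M$. Its group of points is
$H(\KK)=\Hom(\hM/M,\KK^{*})$. As in \cite{AHS}, we treat $H$ as a group scheme.
This matters only if $\KK$ has characteristic $p$ and $\hM/M$ has $p$-torsion,
see Example~\ref{ex:char}.

We view the function field $\KK(X)$ as a subfield of $\KK(\hX)$. A rational
function on $\hX$ is \emph{homogeneous} if it is regular and homogeneous on
$q^{-1}(V)$ for some non-empty open $V\subset X$. It is then homogeneous over
every $V$ over which it is regular, since restriction is injective and preserves
degrees. Let $R$ be the multiplicative group of non-zero homogeneous rational
functions. The following is essentially the description of the weight modules
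in \cite{AHS}.

\begin{lemma}\label{lem:hom}
The elements of $R$ of degree $\overline{D}$ are the $sT^{D}$ with
$s\in\KK(X)^{*}$. The rule $\delta(sT^{D}):=D+\div(s)$ defines an exact sequence
\[
1\longrightarrow\KK^{*}\longrightarrow R\overset{\delta}{\longrightarrow}
\hM+\PDiv(X)\longrightarrow0 .
\]
For $V\subset X$ open, $r\in R$ is regular on $q^{-1}(V)$ if and only if
$\delta(r)|_{V}\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:chart} and (T2), the degree $\overline{D}$ part of $q_{*}\Of_{\hX}$
and the sheaf $\Of_{X}(D)\,T^{D}$ have the same sections on every chart. Being
quasi-coherent, they coincide. This gives the first and the last assertion.

If $sT^{D}=1$, comparing degrees shows $D\in M$, whence $\div(s)=-D$. So
$\delta$ is a well-defined homomorphism, and it is clearly onto. If
$D+\div(s)=0$, then $s$ is a unit on $\TT$. By (T1) we get $s=cT^{-D}$, so
$sT^{D}$ is constant.
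\end{proof}

\section{The Lifting Theorem}\label{sec:lift}
Let $q\colon\hX\to X$ and $q'\colon\hX'\to X'$ be the quotient presentations of
two non-degenerate toric varieties attached to lattices $\hM$ and $\hM'$. All
objects belonging to $q'$ carry a prime. Fix a morphism $f\colon X'\to X$, not
necessarily toric, with $f(X')\cap\TT\neq\emptyset$. Characters and invariant
Cartier divisors can then be pulled back by $f$.

A \emph{lifting} of $f$ is a morphism $F\colon\hX'\to\hX$ with
$q\circ F=f\circ q'$. It is \emph{equivariant} if $F(h'z)=\psi(h')F(z)$ holds for
some homomorphism $\psi\colon H'\to H$. The liftings $hF$ with $h\in H(\KK)$ are
called \emph{equivalent} to $F$.

\begin{defi}[{\cite[Definition 2.1]{Be}}]\label{def:geom}
A \emph{geometric pullback} is a homomorphism $\phi\colon\hM\to\WD(X')$ such that
$\phi(D)=f^{*}D$ for every Cartier divisor $D\in\hM$, and such that for all
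$D\in\hM$
\begin{enumerate}
\item $D\ge0$ implies $\phi(D)\ge0$,
\item $f(|\phi(D)|)\subset|D|$.
\end{enumerate}
\end{defi}

\begin{thm}[{\cite[Theorem 2.3]{Be}}]\label{mainthm}
Assigning to $F$ the homomorphism $D\mapsto\delta'(F^{*}T^{D})$ gives a bijection
from the equivalence classes of equivariant liftings of $f$ onto the geometric
pullbacks with image in $\hM'+\PDiv(X')$.
\end{thm}

The proof follows in the next section. Here is the consequence needed for
isomorphisms.

\begin{coro}[{\cite[Corollary 2.5]{Be}}]\label{cor:unique}
If $f^{-1}(X_{\rm sing})$ has codimension at least two in $X'$, then $f$ has an
equivariant lifting $\tX'\to\hX$, which is unique up to equivalence.
\end{coro}

\begin{proof}
Pulling back over the smooth locus of $X$ and taking closures defines a
geometric pullback. Let $\phi$ be any geometric pullback. On a smooth chart $U$
we have $D|_{U}=m|_{U}$ by (T3), so (ii), applied to $D-m$, forces
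$\phi(D)=f^{*}m$ on $f^{-1}(U)$. These sets cover $X'$ up to codimension two,
hence $\phi$ is unique. The condition on the image is empty, because every
divisor on $X'$ is linearly equivalent to an invariant one.
\end{proof}

In positive characteristic it would not be enough to test equivariance on the
points of $H'$:

\begin{exam}\label{ex:char}
In characteristic two, let $X=X'=\Spec\KK[u^{2},uv,v^{2}]$ with $\tX=\KK^{2}$.
Here $H=\mu_{2}$ has only one point. The map $(u,v)\mapsto((1+u)u,(1+u)v)$ lifts
a morphism $f\colon X\to X$. If $u=T^{D}$, then
$f^{*}(2D)=\div(u^{2}(1+u^{2}))$. As $u^{2}$ and $uv$ are coordinates on $\TT$,
this divisor has a component of multiplicity one. So $f$ admits no geometric
pullback.
\end{exam}

\section{Proof of Theorem \ref{mainthm}}
Both sides of the correspondence are governed by one condition on a
homomorphism $\phi\colon\hM\to\WD(X')$: for all charts $U\subset X$ and all
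$D\in\hM$,
\begin{equation}\label{eq:P}
D|_{U}\ge0\quad\Longrightarrow\quad\phi(D)|_{f^{-1}(U)}\ge0 .\tag{P}
\end{equation}

\begin{lemma}\label{lem:pull}
A homomorphism $\phi$ is a geometric pullback if and only if it agrees with
$f^{*}$ on $M$ and satisfies \eqref{eq:P}.
\end{lemma}

\begin{proof}
Let $\phi$ be geometric and $D|_{U}\ge0$. By \eqref{eq:shift} and (i) we have
$\phi(D)+n\phi(E_{U})\ge0$ for some $n$. By (ii), $\phi(E_{U})$ is zero on
$f^{-1}(U)$. This proves \eqref{eq:P}.

Conversely, \eqref{eq:P} gives (i), since the charts cover $X$. Applied to
$\pm D$, it shows that $\phi(D)$ is zero on $f^{-1}(U)$ whenever $D$ is zero on
$U$. This gives (ii), since $X\setminus|D|$ is a union of charts. Finally, let
$D$ be Cartier. By (T3) some $D-m$ is zero on a given chart $U$, so
$\phi(D)=\phi(m)=f^{*}m=f^{*}D$ on $f^{-1}(U)$.
\end{proof}

\begin{lemma}\label{lem:lift}
The formula $\Phi(D)=F^{*}T^{D}$ identifies the equivariant liftings $F$ of $f$
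with the homomorphisms $\Phi\colon\hM\to R'$ such that $\delta'\circ\Phi$
satisfies \eqref{eq:P} and
\begin{equation}\label{eq:over}
\Phi(m)=f^{*}T^{m}\quad\text{for all } m\in M .
\end{equation}
\end{lemma}

\begin{proof}
Put $g:=f\circ q'$. A lifting is a family of morphisms $g^{-1}(U)\to q^{-1}(U)$
over $X$, one for each chart, which agree on the dense open set $g^{-1}(\TT)$.
By \eqref{eq:chart}, this is the same as a homomorphism
$\Phi\colon\hM\to\KK(\hX')^{*}$ satisfying \eqref{eq:over} such that $\Phi(D)$ is
regular on $g^{-1}(U)$ whenever $D|_{U}\ge0$.

Equivariance with respect to $\psi$ means that each $\Phi(D)$ is homogeneous of
degree $\psi^{*}(\overline{D})$. This forces $\Phi(\hM)\subset R'$. Conversely,
if $\Phi(\hM)\subset R'$, then $D\mapsto\deg\Phi(D)$ vanishes on $M$ by
\eqref{eq:over}. It thus defines a homomorphism $\hM/M\to\hM'/M'$, whose dual is
the required $\psi$. For such $\Phi$, Lemma~\ref{lem:hom} turns the regularity
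condition into \eqref{eq:P} for $\delta'\circ\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By the two lemmas, an equivariant lifting yields a geometric pullback
$\delta'\circ\Phi$ with image in $\hM'+\PDiv(X')$. Moreover, given any such
pullback $\phi$, the equivariant liftings yielding it are exactly the
homomorphisms $\Phi\colon\hM\to R'$ with $\delta'\circ\Phi=\phi$ and
\eqref{eq:over}. We must show that these form a single equivalence class.

As $\hM$ is free, the exact sequence of Lemma~\ref{lem:hom} provides a
homomorphism $\Phi_{0}\colon\hM\to R'$ with $\delta'\circ\Phi_{0}=\phi$, and the
others are the $c\,\Phi_{0}$ with $c\in\Hom(\hM,\KK^{*})$. Condition
\eqref{eq:over} reads
\[
c(m)=f^{*}T^{m}/\Phi_{0}(m)\quad\text{for all } m\in M .
\]
The right hand side is a homomorphism $M\to\KK^{*}$, because $\delta'$ sends it
to $f^{*}m-\phi(m)=0$. Since $\KK^{*}$ is divisible, it extends to $\hM$, and the
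extensions form one coset of $\Hom(\hM/M,\KK^{*})=H(\KK)$. Multiplying $\Phi$ by
$h\in H(\KK)$ replaces $F$ by $hF$, which completes the proof.
\end{proof}

\section{Application to Isomorphic Toric Varieties}
The following result is due to Demushkin \cite{De} and Gubeladze \cite{Gu} in the
affine case, and to Berchtold \cite[Theorem 4.1]{Be} in general.

\begin{thm}\label{thm:iso}
Let $X$ and $X'$ be toric varieties, possibly degenerate. If there is an
isomorphism of varieties $f\colon X'\to X$, then there is a toric one.
\end{thm}

We keep Berchtold's idea of lifting $f$ and reading a permutation off the
Jacobian matrix. A counting argument then replaces his study of the components
of the exceptional sets, and we compare the fans directly.

\begin{proof}
Suppose first that $X$ and $X'$ are non-degenerate. Let $D_{1},\dots,D_{k}$ be
the invariant prime divisors of $X$, so that $M\subset\ZZ^{k}$. Let $\Delta$
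consist of those $I\subset\{1,\dots,k\}$ whose rays lie in a common cone of the
fan. The pair $(M,\Delta)$ determines the fan: the primitive ray generators are
the $k$ coordinate functions on $M$, and the maximal cones correspond to the
maximal members of $\Delta$. Writing $I(z):=\{i;\ z_{i}=0\}$, we have
\[
\tX=\{z\in\KK^{k};\ I(z)\in\Delta\},
\]
and the complement of this set has codimension at least two.

By Corollary~\ref{cor:unique}, $f$ and $f^{-1}$ lift equivariantly to Cox's
constructions. Both composites lift an identity, so they are equivalent to an
identity. Hence the lifting $F\colon\tX'\to\tX$ of $f$ is an isomorphism. Passing
to global functions, it extends to an isomorphism
$F=(F_{1},\dots,F_{k})\colon\KK^{k'}\to\KK^{k}$. Thus $k=k'$, and the Jacobian
determinant of $F$ at the origin has a non-zero term. After renumbering the
$D_{i}'$, the monomial $z_{i}$ occurs in $F_{i}$ for every $i$. We claim that now
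$M=M'$ and $\Delta=\Delta'$.

The polynomial $F_{i}=F^{*}T^{D_{i}}$ is homogeneous and contains
$z_{i}=T^{D_{i}'}$. So $f^{*}D_{i}=\delta'(F_{i})$ is linearly equivalent to
$D_{i}'$. Therefore $\sum a_{i}D_{i}$ is principal if and only if
$\sum a_{i}D_{i}'$ is, which means $M=M'$.

Next let $I\in\Delta$ and $L:=\{z;\ z_{i}=0\text{ for } i\in I\}$. For $j\notin I$
the restriction $F_{j}|_{L}$ is non-zero, as it contains $z_{j}$. So a general
$z\in L$ satisfies
\[
I(F(z))\subset I\subset I(z).
\]
The first inclusion gives $F(z)\in\tX$, hence $z\in\tX'$, and the second then
gives $I\in\Delta'$. Thus $\Delta\subset\Delta'$, and in particular
$\#\Delta\le\#\Delta'$. This inequality does not depend on the numbering, so the
opposite one holds by symmetry. Hence $\Delta=\Delta'$, and the fans are
isomorphic.

In general, write $X=X_{0}\times(\KK^{*})^{r}$ and
$X'=X_{0}'\times(\KK^{*})^{r'}$ as toric varieties, with $X_{0}$ and $X_{0}'$
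non-degenerate. Two points of $X$ lie in the same slice $X_{0}\times\{t\}$ if and
only if no unit of $\Of(X)$ separates them, and likewise for $X'$. So $f$ maps
slices onto slices. This gives $X_{0}'\cong X_{0}$ as varieties and, by
dimension, $r=r'$. The first case now applies to $X_{0}$ and $X_{0}'$.
\end{proof}

\end{document}
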